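\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\C}{\mathcal C}
\newcommand{\bz}{\mathbf z}
\newcommand{\bn}{\mathbf n}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The critical field of strongly anisotropic chiral magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ground states of the standard continuum model of a chiral magnet, in two and three dimensions and for every field along the easy axis, when the anisotropy exceeds a constant $K_1$. This constant is strictly smaller than the anisotropy at which helical order disappears. Below Dzyaloshinskii's critical field the ground states are one-dimensional helicoids, and above it the ground state is uniform. Thus his field is the exact location of the transition, and no skyrmion lattice lies between the two phases. The proof combines 1) an identity that writes the energy as a nonnegative excess plus a multiple of the topological charge and 2) a bound on the charge in terms of the excess, which stays effective as the period of the helicoid diverges. We also obtain the sharp field above which the energy of localized planar textures is bounded below. Our value of $K_1$ is not explicit.
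\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we locate the transition between the modulated and the uniform phase of a chiral magnet with a strong easy axis, and we identify the ground states on both sides of it. The magnetization is a map $m:\R^d\to S^2$, with $d=2$ or $3$, and its energy density is
\begin{equation}\label{energy}
e(m)=\tfrac12|\nabla m|^2+m\cdot\curl m+V(m),\qquad V(m)=\tfrac K2(1-m_3^2)+h(1-m_3).
\end{equation}
Here $K\ge0$ is the anisotropy, $h\ge0$ is a field along $\bz=(0,0,1)$, and the Dzyaloshinskii--Moriya coupling has been scaled to $1$.

Dzyaloshinskii's one-dimensional theory \cite{Dz} predicts periodic states called \emph{helicoids}, whose period diverges at a critical field $h_D(K)$. For $K<K_c:=\pi^2/4$, this field is the positive solution of
\begin{equation}\label{hD}
\int_0^1\sqrt{Kt^2+h_D}\,dt=\frac\pi4 ,
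\end{equation}
see \cite{BH,RSN}. For $K\ge K_c$ we put $h_D=0$.

It is a long-standing problem to decide when this prediction survives the comparison with all maps. For small $K$ it does not. In the plane, an isolated skyrmion then has negative energy at $h_D$, and numerical comparisons of candidate states place a skyrmion lattice between the helicoid and the uniform state \cite{BY,BH}. Such comparisons also suggest that the skyrmion phase ends near $(K,h)=(1.9,0.1)$, and that the transition is direct for larger $K$ \cite{WBBM}. We prove that the direct transition exists.

The difficulty is that there is no energy to spare. At $h_D$ a straight $360^\circ$ wall costs nothing, and bending either of its two $180^\circ$ halves changes the energy to first order in the curvature. We collect these first-order terms into a multiple of the topological charge. The rest of the energy is a nonnegative \emph{excess}. We then show that where the excess is small, the walls are parallel and come in close pairs whose charges cancel. The charge that remains costs more in excess than it can gain.

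A \emph{period cell} is a flat torus $T=\R^2/\Lambda$ if $d=2$, and the product of such a torus with a vertical circle if $d=3$. The helicoids and the number $\mu=\mu(K,h)>0$ are defined in Section~\ref{sec:helicoid}. Our main statements are as follows.

\begin{thm}[Ground states at all fields]\label{thm:main}
There is a constant $K_1<K_c$ with the following property. Let $K>K_1$ and $h\ge0$, let $T$ be a period cell of dimension $2$ or $3$, and let $m\in H^1(T;S^2)$.
\begin{enumerate}
\item If $h<h_D(K)$, then
\[
\frac1{|T|}\int_Te(m)\ge-\frac{\mu^2}2,
\]
with equality if and only if $m$ is a helicoid.
\item If $h\ge h_D(K)$, then $\int_Te(m)\ge0$. If $h>h_D(K)$, equality holds only for $m=\bz$.
\end{enumerate}
\end{thm}

\begin{rem}
For $d=2$, the interfacial form of the coupling reduces to \eqref{energy} by a quarter turn of $m$ about $\bz$, so the theorem covers it too. For $d=3$, we may add any nonnegative multiple of the periodic magnetostatic energy $\|\nabla\Delta^{-1}\dv m\|_{L^2}^2$, since helicoids and constants are divergence free.
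\end{rem}

\begin{thm}[Sharp threshold for localized textures]\label{thm:local}
Let $d=2$ and $K_1<K<K_c$. Consider maps $m\in H^1_{\rm loc}(\R^2;S^2)$ that equal $\bz$ outside a compact set. If $h<h_D(K)$, their energy is unbounded below. If $h\ge h_D(K)$, then
\[
\int_{\R^2}e(m)\ge C^{-1}h_D(K)^{9/10}\,|\deg m|,
\]
where $C$ is an absolute constant.
\end{thm}

\begin{rem}
Theorem~\ref{thm:main} is false for small $K$; we recall why in Section~\ref{sec:fail}. Our proof gives no usable numerical value of $K_1$, so it does not reach the whole range suggested by numerics. That range is described by the next statement, which we leave open.
\end{rem}

\begin{conj}\label{conj}
For $d=2$, the smallest admissible $K_1$ is the anisotropy at which the optimal axisymmetric skyrmion has zero energy in the field $h_D(K)$.
\end{conj}

We now describe the earlier work. The one-dimensional phase boundary is worked out exactly for flat spirals in \cite{RSN}. Planar phase diagrams are studied by a mixture of analysis and numerics in \cite{BH,WBBM,SSW}. Muratov and Slastikov \cite{MS} prove minimality of one-dimensional domain walls, and point out that their argument for unrestricted profiles stops short of the critical coupling. Li and Melcher \cite{LM} show that helices minimize an isotropic Ginzburg--Landau version of the model. Melcher \cite{Me} constructs minimizing skyrmions in large fields. For a special potential, Ibrahim, Miura, Rom\'an and Shimizu \cite{IMRS} find the minimal energy in every degree.

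The closest works in method are those of Duan \cite{Du} and of Di Fratta, Muratov, Simon and Slastikov \cite{DMSS}, who prove uniqueness and symmetry of skyrmions by calibration; see also \cite{Li}. The null Lagrangians in Section~\ref{sec:identity}, a divergence and a weighted charge density, are of the kind used there. We fit them to the helicoid instead of the skyrmion. The degree is not fixed in our problem, so the identity leaves a term of uncontrolled sign. The main new ingredient is Proposition~\ref{prop:charge}, which controls this term all the way up to the critical field. Its division of the plane into good and bad cells is in the spirit of the Peierls argument.

\subsection{Organization of the paper}
Section~\ref{sec:helicoid} introduces the helicoids and a moving frame. In Section~\ref{sec:identity} we derive the energy identity and estimate its coefficients. In Section~\ref{sec:charge} we bound the charge by the excess. The theorems are proved in Section~\ref{sec:results}, and Section~\ref{sec:discussion} lists some open questions. Appendix~\ref{app} contains a regularity estimate.

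\medskip
\noindent\textbf{Technical note:} The letter $C$ and the symbol $O(\cdot)$ stand for absolute constants. Planar maps are regarded as maps on $\R^3$ that do not depend on $x_3$.

\section{Helicoids and a moving frame}\label{sec:helicoid}

\subsection{Helicoids}
Let $\theta\in[0,\pi]$ and $\phi$ be the polar and azimuthal angles of $m$, and write $s=\sin\theta$, $c=\cos\theta$. The substitution $t=\cos(\theta/2)$ gives
\[
\int_0^\pi\sqrt{2V}\,d\theta=4\int_0^1\sqrt{Kt^2+h}\,dt .
\]
Suppose that $K<K_c$ and $0\le h<h_D(K)$. This integral is then less than $\pi$, so there is a unique $\mu>0$ such that
\begin{equation}\label{p}
p(\theta):=\sqrt{\mu^2+Ks^2+2h(1-c)}\qquad\text{satisfies}\qquad\int_0^\pi p\,d\theta=\pi .
\end{equation}
Note that $V=\frac12(p^2-\mu^2)$, and that $\mu\to0$ as $h\uparrow h_D(K)$.

\begin{defn}
A \emph{helicoid} is a map
\[
m(x)=\cos\Theta(x\cdot\bn)\,\bz+\sin\Theta(x\cdot\bn)\,\bn\times\bz,
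\]
where $\bn$ is a horizontal unit vector and $\Theta:\R\to\R$ solves $\Theta'=p(\Theta)$.
\end{defn}

Helicoids are periodic and real analytic. Our small parameter is
\begin{equation}
\eta:=p(\pi)^2=\mu^2+4h .
\end{equation}
As $K\uparrow K_c$ we have $h_D(K)\to0$, and $\mu\to0$ because $\int_0^\pi\sqrt{\mu^2+Ks^2}\,d\theta\le\pi$. Hence $\eta\to0$ uniformly in $h\in[0,h_D(K))$. In Sections~\ref{sec:identity} and~\ref{sec:charge} we assume that
\begin{equation}\label{range}
\tfrac{12}5\le K<K_c,\qquad 0\le h<h_D(K),\qquad\eta\le\tfrac1{10}.
\end{equation}
In particular, $\frac32s\le p\le\sqrt3$ and $h\le\frac1{40}$.

\subsection{The moving frame}
Away from the poles $\pm\bz$, put
\[
\br=(\cos\phi,\sin\phi,0),\qquad\bn=(-\sin\phi,\cos\phi,0),\qquad\bt=c\,\br-s\,\bz .
\]
Then $m=s\,\br+c\,\bz$, and both $(\br,\bn,\bz)$ and $(\bt,\bn,m)$ are positively oriented orthonormal frames. With $u=\nabla\theta$ and $v=s\nabla\phi$ we have $\partial_jm=u_j\bt+v_j\bn$. Hence $\curl m=u\times\bt+v\times\bn$, and
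\begin{equation}\label{eframe}
e(m)=\tfrac12\bigl(|u|^2+|v|^2\bigr)-u\cdot\bn+v\cdot\bt+V .
\end{equation}
Since $\partial_j\bn=-\br\,\partial_j\phi$, every smooth function $F$ satisfies
\begin{equation}\label{div}
\dv\bigl(F(\theta)\bn\bigr)=F'\,u\cdot\bn-\frac Fs\,v\cdot\br .
\end{equation}

\begin{defn}
The \emph{charge density} is the vector field $B$ with $B_3=m\cdot(\partial_1m\times\partial_2m)$ and cyclic permutations. Away from the poles, $B=u\times v$.
\end{defn}

If $\omega$ is the area form of $S^2$ and $d=2$, then $m^*\omega=B_3\,dx_1\wedge dx_2$ and $\int B_3=4\pi\deg m$.

\begin{lem}\label{lem:null}
If $g\in C^\infty(S^2)$ has mean zero and $m\in H^1(T;S^2)$, then $\int_Tg(m)B_j=0$ for each $j$.
\end{lem}

\begin{proof}
Write $g\omega=d\beta$, and extend $\beta$ to a compactly supported $1$-form on $\R^3$. By Stokes' theorem, the components of $m^*d\beta$ have integral zero for smooth $m:T\to\R^3$. These integrals are continuous in $m\in H^1(T;\R^3)$.
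\end{proof}

\section{An energy identity from null Lagrangians}\label{sec:identity}

\subsection{The identity}
Set
\[
F(\theta)=\theta-\int_0^\theta p,\qquad N(\theta)=sc-F(\theta)=\int_0^\theta(p-2\sin^2).
\]
By \eqref{p}, both functions vanish at $0$ and $\pi$. They extend to smooth, odd, $2\pi$-periodic functions, so $f=F/s$ and $N/s$ are smooth functions on $S^2$. We define two smooth maps from $S^2$ to $\R^3$:
\[
X=f\,\bz\times m=F\bn,\qquad w=\frac{m-f\bz}p=\gamma\,\bz+\delta\,\br,\qquad\text{where}\quad\gamma=\frac N{ps},\quad\delta=\frac sp .
\]
The mean of $w$ over $S^2$ is $\bar\gamma\,\bz$, with $\bar\gamma=\frac12\int_0^\pi(N/p)\,d\theta$.

\begin{defn}
The \emph{excess} is
\[
\Q=e(m)+\tfrac12\mu^2+\dv X(m)+w(m)\cdot B .
\]
It is a continuous function of $(m,\nabla m)$. The \emph{planar excess} $\Q_\parallel$ is the same function with $\partial_3m$ replaced by $0$.
\end{defn}

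\begin{prop}\label{prop:identity}
Put $\xi=u-p\,\bn$. Away from the poles,
\begin{equation}\label{Q}
\Q=\tfrac12\bigl(|\xi|^2+|v|^2\bigr)+w\cdot(\xi\times v).
\end{equation}
For every $m\in H^1(T;S^2)$,
\begin{equation}\label{identity}
\int_Te(m)+\frac{\mu^2}2|T|=\int_T\Q-\bar\gamma\int_TB_3 .
\end{equation}
\end{prop}

\begin{proof}
Since $F'=1-p$, equations \eqref{eframe} and \eqref{div} give
\[
e+\dv X=\tfrac12\bigl(|\xi|^2+|v|^2\bigr)+V-\tfrac12p^2+v\cdot\bigl((c-f)\br-s\,\bz\bigr).
\]
Moreover, $w\cdot B=w\cdot(\xi\times v)+p\,v\cdot(w\times\bn)$ and $p\,w\times\bn=-(c-f)\br+s\,\bz$. Adding the two expressions proves \eqref{Q}. Equation \eqref{identity} follows from Lemma~\ref{lem:null}, applied to the components of $w-\bar\gamma\bz$.
\end{proof}

\begin{rem}\label{rem:helicoid}
A helicoid has $\Q=0$ and $B=0$, so its mean energy is $-\mu^2/2$. The constant maps $\pm\bz$ have $\Q=p^2/2>0$.
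\end{rem}

\subsection{Positivity of the excess}
To treat both hemispheres together, for $0\le\theta\le\pi/2$ we write
\[
p_+(\theta)=p(\theta),\qquad p_-(\theta)=p(\pi-\theta),\qquad N_\pm(\theta)=\int_0^\theta(p_\pm-2\sin^2).
\]
Thus $N(\theta)=N_+(\theta)$ and $N(\pi-\theta)=-N_-(\theta)$.

\begin{lem}\label{lem:w}
We have $\gamma^2+\frac65\delta^2\le1$.
\end{lem}

\begin{proof}
Fix a sign and put $q=(p_\pm^2-\frac65s^2)^{1/2}$. We must show that $|N_\pm|\le sq$ on $[0,\pi/2]$. By \eqref{range}, we have $s\le q\le\frac65$. Since $p_\pm\ge\frac32s$,
\[
N_\pm\ge-\tfrac12(1-c)\ge-\tfrac12s^2\ge-sq .
\]
For the upper bound, we use
\[
qq'=s\bigl((K-\tfrac65)c\pm h\bigr),\qquad cq-p_\pm=-\frac{s^2q}{1+c}-\frac{6s^2}{5(p_\pm+q)} .
\]
These give
\[
(sq-N_\pm)'=s^2\left[\frac{(K-\frac65)c\pm h}q+2-\frac q{1+c}-\frac6{5(p_\pm+q)}\right].
\]
If $c\ge\frac35$, the first term in the bracket is at least $3/(5q)$. It dominates the last term, and $q<2$, so the bracket is positive. If $c\le\frac35$, then $q\ge s\ge\frac45$ and $p_\pm+q\ge2$. The bracket is then at least $-\frac1{32}+2-\frac65-\frac35>0$. Since $sq-N_\pm$ vanishes at $0$, it is nonnegative.
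\end{proof}

\begin{prop}\label{prop:positive}
We have $\Q_\parallel\ge0$ and
\begin{equation}\label{slice}
\Q\ge\tfrac1{12}\bigl(\Q_\parallel+\tfrac12|\partial_3m|^2\bigr).
\end{equation}
For planar maps, away from the poles,
\begin{equation}\label{coercive}
\Q\ge\tfrac1{10}s^2\bigl(|\xi|^2+|v|^2\bigr).
\end{equation}
\end{prop}

\begin{proof}
By continuity, we may work away from the poles. For a planar map, $\xi$ and $v$ are horizontal, so
\[
\Q\ge\tfrac12(1-|\gamma|)\bigl(|\xi|^2+|v|^2\bigr).
\]
Lemma~\ref{lem:w} gives $1-|\gamma|\ge\frac35\delta^2\ge\frac15s^2$. This proves \eqref{coercive} and $\Q_\parallel\ge0$.

Let $\Q^{(t)}$ be the expression \eqref{Q} with $w$ replaced by $\gamma\bz+t\delta\br$. It is affine in $t$, and $\Q^{(0)}=\Q_\parallel+\frac12|\partial_3m|^2$. For $t=\sqrt{6/5}$ the vector $\gamma\bz+t\delta\br$ has length at most $1$, so $\Q^{(t)}\ge0$. Therefore $\Q\ge(1-\sqrt{5/6})\Q^{(0)}\ge\frac1{12}\Q^{(0)}$.
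\end{proof}

\subsection{The coefficient of the charge}

\begin{prop}\label{prop:gamma}
We have $|\bar\gamma|\le C\eta\log^2(1/\eta)$.
\end{prop}

\begin{proof}
We have
\[
2\bar\gamma=\int_0^{\pi/2}\left(\frac{N_+}{p_+}-\frac{N_-}{p_-}\right)d\theta .
\]
We compare both quotients with $N_*/p_*$, where $p_*=\sqrt K\,s$ and $N_*=\int_0^\theta(p_*-2\sin^2)=O(\theta^2)$. Since $0\le p_\pm^2-p_*^2\le\eta$, we have
\[
0\le p_\pm-p_*\le\min\{\sqrt\eta,\ \eta/p_*\},\qquad|N_\pm-N_*|\le C\eta\log(1/\eta).
\]
For $\theta\ge\sqrt\eta$, it follows that
\[
\left|\frac{N_\pm}{p_\pm}-\frac{N_*}{p_*}\right|\le\frac{|N_\pm-N_*|}{p_*}+\frac{|N_*|(p_\pm-p_*)}{p_*^2}\le\frac{C\eta\log(1/\eta)}\theta .
\]
For $\theta\le\sqrt\eta$, all three quotients are $O(\theta)$, by Lemma~\ref{lem:w}. Integration gives the claim.
\end{proof}

\section{Estimates of the charge from the excess}\label{sec:charge}

In this section $d=2$, and we write $B$ for $B_3$. Our aim is the following estimate.

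\begin{prop}\label{prop:charge}
There are absolute constants $\eta_0>0$ and $C_1\ge1$ such that, if $\eta\le\eta_0$, then every planar period cell $T$ and every $m\in H^1(T;S^2)$ satisfy
\begin{equation}\label{charge}
\left|\int_TB\right|\le C_1\eta^{-9/10}\int_T\Q .
\end{equation}
\end{prop}

In view of Proposition~\ref{prop:gamma}, what matters is that the exponent $9/10$ is less than $1$. We work at the length scale
\[
L=\eta^{-1/10},
\]
which we may take as large as we wish. Both sides of \eqref{charge} are multiplied by the degree under a finite covering of $T$. So we may assume that $T$ has injectivity radius greater than $200L$.

In Steps 1--4 we also assume that $m$ is smooth, with
\begin{equation}\label{smooth}
|\nabla m|+|\nabla^2m|\le C_0,
\end{equation}
where $C_0$ is the absolute constant of Lemma~\ref{lem:reg}. Step 5 removes this assumption. We write $D(x,r)$ for the disc of center $x$ and radius $r$.

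\begin{defn}
The \emph{core} of $m$ is the set $\C=\{s\ge\frac14\}\subset T$. A point $x$ is \emph{good} if
\[
\int_{D(x,120L)}\Q\le\frac{L^{-8}}{200},
\]
and \emph{bad} otherwise.
\end{defn}

\subsection{Step 1: Showing that the walls are parallel}

\begin{lem}\label{lem:parallel}
If $x$ is good and $y_1,y_2\in\C\cap D(x,10L)$, then $|\sin(\phi(y_1)-\phi(y_2))|\le\frac14$.
\end{lem}

\begin{proof}
Let $y\in\C$. By \eqref{smooth}, there is a disc of fixed radius about $y$ on which $s\ge\frac18$. On this disc $\xi$ and $v$ are bounded and Lipschitz, with absolute constants. If $|\xi|+|v|$ has the value $t$ at $y$, it is therefore at least $t/2$ on a disc of radius $t/C$. By \eqref{coercive}, this disc contributes at least $t^4/C$ to $\int\Q$. Since $x$ is good,
\begin{equation}\label{pointwise}
|\nabla\theta-p\,\bn|+|\nabla\phi|\le CL^{-2}\qquad\text{on }\C\cap D(x,119L).
\end{equation}
In particular, $|\nabla\theta|\ge\frac14$ there. So $\Gamma=\{\theta=\pi/2\}$ is a smooth embedded curve in $D(x,119L)$, possibly disconnected.

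Starting at $y_i$, follow the gradient of $\theta$ towards the value $\pi/2$. This path stays in $\C$ and reaches a point $y_i'\in\Gamma$ within length $2\pi$. Now follow $\Gamma$ from $y_i'$ for a length $100L$ in each direction. By \eqref{pointwise}, the unit normal along this arc is $\bn(y_i)+O(L^{-1})$. The arc therefore stays within $O(1)$ of the segment of length $200L$ that is centered at $y_i'$ and orthogonal to $\bn(y_i)$.

Suppose that $|\sin(\phi(y_1)-\phi(y_2))|>\frac14$. Since $|y_1'-y_2'|\le20L+4\pi$, the two segments cross within distance $81L$ of their centers. For large $L$, the two arcs then meet as well, and at the meeting point they have different tangent lines. This is impossible, because $\Gamma$ is embedded.
\end{proof}

\subsection{Step 2: Showing that reversed domains are thin}

\begin{lem}\label{lem:thin}
If $x$ is good, $y\in D(x,10L)$ and $m_3(y)\le0$, then $D(y,L)$ meets $\C$.
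\end{lem}

\begin{proof}
Suppose not. Then $s<\frac14$ and $c<0$ throughout $D(y,L)$. Expand \eqref{Q}, and use \eqref{div} with $N'=p-2s^2$. This gives
\begin{equation}\label{south}
\Q=\tfrac12\bigl(|\nabla m|^2+p^2\bigr)-2s^2\,u\cdot\bn-\dv(N\bn)+\gamma B .
\end{equation}
The field $N\bn$ is smooth, and $|N\bn|\le ps$ by Lemma~\ref{lem:w}. The last term is also a divergence. Indeed,
\[
\gamma\omega=d\bigl(G(\theta)\,d\phi\bigr),\qquad G(\theta)=-\int_\theta^\pi\gamma\sin .
\]
The form $G\,d\phi$ is smooth on the southern hemisphere. Since $|G|\le1+c\le s^2$ there, its pullback by $m$ has length at most $s|\nabla m|$. Finally, $s\le\min\{\frac14,p\}$ gives
\[
2s^2|u|\le\tfrac14\bigl(|\nabla m|^2+p^2\bigr),\qquad ps+s|\nabla m|\le2\bigl(|\nabla m|^2+p^2\bigr).
\]

Let $\zeta=(1-|\cdot-y|^2/L^2)_+^{20}$. Young's inequality gives
\[
|\nabla\zeta|\le40L^{-1}\zeta^{19/20}\le\tfrac1{16}\zeta+CL^{-20}.
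\]
Multiply \eqref{south} by $\zeta$ and integrate by parts. We obtain
\[
\int\zeta\Q\ge\frac18\int\zeta\bigl(|\nabla m|^2+p^2\bigr)-CL^{-18}.
\]
On the southern hemisphere, $p^2\ge\mu^2+2h\ge\eta/2$. Also $\int\zeta=\pi L^2/21$ and $\eta L^2=L^{-8}$. Thus
\[
\int_{D(y,L)}\Q\ge\frac\pi{336}L^{-8}-CL^{-18}.
\]
For large $L$ this contradicts the assumption that $x$ is good.
\end{proof}

\subsection{Step 3: Constructing a primitive of the area form}
The two lemmas will give a slowly varying horizontal line $\pm\nu$ that $m$ avoids. We now show that the area form becomes exact under this constraint. Let $\mathbb P$ be the circle of horizontal lines.

\begin{lem}\label{lem:primitive}
There are smooth $1$-forms $\beta_0$ on $S^2$ and $\beta$ on $S^2\times\mathbb P$ such that:
\begin{enumerate}
\item $\beta=0$ and $\omega=d\beta_0$ where $m_3>\frac12$;
\item $\omega=d\beta_0+d\beta$ where $|m\cdot\nu|<\frac12$.
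\end{enumerate}
\end{lem}

\begin{proof}
Choose a $2$-form $\omega_S$ of integral $4\pi$ that is supported within angle $\pi/6$ of $-\bz$. Write $\omega-\omega_S=d\beta_0$.

For a horizontal unit vector $\nu$ and $0\le t\le\pi/2$, let $R_{\nu,t}$ be the rotation about $\bz\times\nu$ that takes $-\cos t\,\bz+\sin t\,\nu$ to $-\bz$. Define $\Phi_t:S^2\times S^1\to S^2$ by $\Phi_t(m,\nu)=R_{\nu,t}m$. If $m_3>\frac12$, then $\Phi_t(m,\nu)$ is outside the support of $\omega_S$ for all $t$. The homotopy formula therefore gives
\[
\omega_S-\Phi_{\pi/2}^*\omega_S=d\beta',
\]
with $\beta'=0$ where $m_3>\frac12$. The form $\Phi_{\pi/2}^*\omega_S$ is supported where $m\cdot\nu\ge\cos(\pi/6)$. Averaging $\beta'$ under $\nu\mapsto-\nu$ gives the required form $\beta$.
\end{proof}

\subsection{Step 4: Summing over good and bad cells}
Let $\{x_j\}$ be a maximal $L$-separated subset of $T$. Choose a smooth partition of unity $\{\chi_j\}$ with $\chi_j$ supported in $D(x_j,2L)$ and $|\nabla\chi_j|\le C/L$. Let $U$ be the union of the discs $D(x_j,2L)$ with $x_j$ bad. The discs $D(x_j,120L)$ have bounded overlap, so
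\begin{equation}\label{U}
|U|\le CL^2\cdot L^8\int_T\Q=C\eta^{-1}\int_T\Q .
\end{equation}
Put $\chi=\sum_{x_j\text{ good}}\chi_j$. Let $\rho=g(\chi)$, where $g:[0,1]\to[0,1]$ is a fixed smooth function that vanishes on $[0,\frac12]$ and has $g(1)=1$. Then $\rho=1$ outside $U$, and $|\nabla\rho|\le C/L$.

\medskip
\emph{The good part.} For each good $x_j$ such that $D(x_j,3L)$ meets $\C$, choose a point $y_j$ in the intersection. Summing over these $j$, define
\[
Z=\sum_j\chi_j\,e^{2i\phi(y_j)} .
\]

Let $y$ be a point of the open set $W=\{\chi>\frac13,\ m_3<\frac9{10}\}$. Either $y\in\C$ or $m_3(y)<0$. By Lemma~\ref{lem:thin}, the point $y_j$ is therefore defined for every good $x_j$ with $\chi_j(y)>0$. If $j$ and $k$ are two such indices, then $y_j,y_k\in D(x_j,7L)$. By Lemma~\ref{lem:parallel}, the angle between $e^{2i\phi(y_j)}$ and $e^{2i\phi(y_k)}$ is less than $\pi/6$. Hence $|Z|\ge\frac14$ on $W$.

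Write $Z=|Z|e^{2i\psi}$ and $\nu=\pm(-\sin\psi,\cos\psi,0)$. This defines a smooth map $\nu:W\to\mathbb P$ with $|\nabla\nu|\le C/L$. We claim that
\[
|m\cdot\nu|=s\,|\sin(\phi-\psi)|<\tfrac12\qquad\text{on }W .
\]
Outside $\C$, this holds because $s<\frac14$. At a point $y\in\C$, Lemma~\ref{lem:parallel} puts each relevant $e^{2i\phi(y_j)}$ within angle $\pi/6$ of $e^{2i\phi(y)}$. The same is then true of $Z(y)$, so $|\sin(\phi-\psi)|\le\sin(\pi/12)$.

On $\{\chi>\frac13\}$, define
\[
\lambda=m^*\beta_0+(m,\nu)^*\beta,
\]
where the second term is taken to be zero if $m_3>\frac12$. By Lemma~\ref{lem:primitive}, this form is smooth and $d\lambda=m^*\omega$. By \eqref{smooth}, $|\lambda|\le C$. Stokes' theorem gives
\begin{equation}\label{good}
\left|\int_T\rho B\right|\le C\int_T|\nabla\rho|\le\frac{C|U|}L .
\end{equation}

\emph{The bad part.} Fix a $2$-form $\omega_E$ of integral $4\pi$ that is supported in $\{s\ge\frac14\}\subset S^2$. Write $\omega=\omega_E+d\beta_1$. On $\C$, the bounds \eqref{smooth} and \eqref{coercive} give $|B|\le|u||v|\le C\sqrt\Q$. So $|m^*\omega_E|\le C\sqrt\Q$ everywhere. By Stokes' theorem and the Cauchy--Schwarz inequality,
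\begin{equation}\label{bad}
\left|\int_T(1-\rho)B\right|\le\frac{C|U|}L+C|U|^{1/2}\left(\int_T\Q\right)^{1/2}.
\end{equation}

Combining \eqref{U}, \eqref{good} and \eqref{bad}, we find
\[
\left|\int_TB\right|\le C\bigl(\eta^{-1}L^{-1}+\eta^{-1/2}\bigr)\int_T\Q\le C_1\eta^{-9/10}\int_T\Q .
\]
This proves \eqref{charge} for maps that satisfy \eqref{smooth}.

\subsection{Step 5: Passing to arbitrary maps}
For $\tau=\pm\eta^{9/10}/C_1$, consider the functional
\[
J_\tau(m)=\int_T\Q-\tau\int_TB=\int_T\Bigl(e(m)+\frac{\mu^2}2+(\bar\gamma-\tau)B\Bigr).
\]
The second equality is \eqref{identity}. For small $\eta$, Proposition~\ref{prop:gamma} gives $|\bar\gamma-\tau|\le\frac12$. The last integrand is then continuous in $m$, and convex and coercive in $\nabla m$. So $J_\tau$ has a minimizer in $H^1(T;S^2)$.

By Lemma~\ref{lem:reg}, this minimizer satisfies \eqref{smooth}. By Step 4, its value of $J_\tau$ is nonnegative. Hence $J_\tau\ge0$ on all of $H^1(T;S^2)$, for both signs of $\tau$. This proves Proposition~\ref{prop:charge}. \qed

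\section{Results: ground states from the identity and the charge bound}\label{sec:results}

\subsection{Proofs of the theorems}
Recall that $\eta\to0$ uniformly as $K\uparrow K_c$. By Proposition~\ref{prop:gamma}, we can choose $K_1\in[\frac{12}5,K_c)$ such that
\begin{equation}\label{choice}
\eta\le\min\{\eta_0,\tfrac1{10}\},\qquad C_1\eta^{-9/10}|\bar\gamma|\le\tfrac1{24}
\end{equation}
whenever $K_1<K<K_c$ and $0\le h<h_D(K)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $h<h_D(K)$. If $d=3$, almost every horizontal slice of $m$ is a planar $H^1$ map, and its excess is $\Q_\parallel$. Apply Proposition~\ref{prop:charge} to $m$ if $d=2$, and to these slices if $d=3$. By \eqref{choice},
\[
\left|\bar\gamma\int_TB_3\right|\le\frac1{24}\int_T\Q_\parallel .
\]
Together with \eqref{identity} and \eqref{slice}, this gives
\begin{equation}\label{final}
\int_Te(m)+\frac{\mu^2}2|T|\ge\frac1{24}\int_T\bigl(\Q_\parallel+|\partial_3m|^2\bigr)\ge0 .
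\end{equation}
Helicoids give equality, by Remark~\ref{rem:helicoid}.

Conversely, suppose that equality holds. Then $m$ is planar and $\Q=0$ almost everywhere. Its lift to any finite cover of the planar cell also gives equality, and so minimizes the energy there. By Lemma~\ref{lem:reg}, $m$ is real analytic. It is not one of the constants $\pm\bz$, since these have $\Q>0$. On a disc where $s>0$, inequality \eqref{coercive} gives $\nabla\phi=0$ and $\nabla\theta=p(\theta)\bn$. So $m$ agrees with a helicoid on that disc, and hence everywhere by analyticity. This proves (1).

For (2), let $K_1<K<K_c$ and fix $m$. Letting $h\uparrow h_D(K)$ in \eqref{final} shows that $\int_Te(m)\ge0$ at $h=h_D(K)$. Raising the field from $h_D$ to $h$ adds $(h-h_D)\int_T(1-m_3)$, which is positive unless $m=\bz$.

If $K\ge K_c$ and $h>0$, choose $K'\in(K_1,K_c)$ with $h_D(K')<h$. Since $e(m)$ is nondecreasing in $K$, the claim follows from the one for $K'$. The case $K\ge K_c$, $h=0$ follows by letting $h\downarrow0$.
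\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $h<h_D(K)$, and let $m_0$ be a helicoid with direction $\bn$. Both $m_0$ and $\bz$ are orthogonal to $\bn$. Define $m=m_0$ on $D(0,R)$. In the next annulus of width $1$, rotate from $m_0$ to $\bn$ through a quarter circle. In a second such annulus, rotate from $\bn$ to $\bz$. The resulting map has energy $-\frac12\mu^2\pi R^2+O_{K,h}(R)$, which tends to $-\infty$.

Now let $m=\bz$ outside a compact set, and regard $m$ as a map on a large torus $T$. For $h<h_D(K)$, inequalities \eqref{final} and \eqref{charge} give
\[
\int_Te(m)+\frac{\mu^2}2|T|\ge\frac{4\pi}{24C_1}\,\eta^{9/10}\,|\deg m| .
\]
As $h\uparrow h_D(K)$, we have $\mu\to0$ and $\eta\to4h_D(K)$. This proves the claim at $h=h_D(K)$. It follows for larger fields because the energy is nondecreasing in $h$.
\end{proof}

\subsection{Failure at weak anisotropy}\label{sec:fail}
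We check the failure for small $K$ with the classical linear skyrmion profile \cite{BY}. Let $K=0$ and $h=h_D(0)=\pi^2/16$. On $D(0,R)$, take $\theta=\pi(1-|x|/R)$ and $\bn=-x/|x|$, and put $m=\bz$ outside. By \eqref{eframe}, the energy is
\[
2\pi\Bigl(A-\frac\pi2R+hbR^2\Bigr),\qquad A=\frac{\pi^2}4+\frac12\int_0^1\frac{\sin^2\pi t}t\,dt,\qquad b=\frac12-\frac2{\pi^2}.
\]
Its minimum over $R$ is $2\pi(A-1/b)$. By symmetry and the bound $\sin\pi t\le4t(1-t)$,
\[
\int_0^1\frac{\sin^2\pi t}t\,dt=\frac12\int_0^1\frac{\sin^2\pi t}{t(1-t)}\,dt\le\frac4\pi .
\]
Hence $A<3.11$, whereas $1/b>3.36$, and the energy is negative. By continuity, part (2) of Theorem~\ref{thm:main} fails for all small $K$.

The boundary of the uniform phase thus has at least two regimes. It lies strictly above Dzyaloshinskii's curve at weak anisotropy, and coincides with that curve at strong anisotropy.

\section{Discussion}\label{sec:discussion}

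We have shown that the one-dimensional theory of the field-driven transition is exact for $K>K_1$, in films and in the bulk. Three questions remain open.
\begin{enumerate}
\item The constant $K_1$ depends on the regularity constant $C_0$. An explicit value would need explicit constants in Section~\ref{sec:charge}, and Conjecture~\ref{conj} would need a sharp form of the charge bound.
\item We do not expect the exponent $9/10$ to be optimal. Heuristically, a reversed disc of large radius $R$ has excess of order $R^{-1}+\eta R^2$. This suggests that a unit of charge costs about $\eta^{1/3}$.
\item The identity of Section~\ref{sec:identity} uses the symmetry about the easy axis. For tilted fields and general coupling tensors, as in \cite{SSW}, the null Lagrangians would have to be chosen differently.
\end{enumerate}

\appendix
\section{Uniform regularity of planar minimizers}\label{app}

\begin{lem}\label{lem:reg}
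There is an absolute constant $C_0$ with the following property. Let $T$ be a planar period cell of injectivity radius greater than $2$. Let $0\le K\le K_c$, $0\le h\le1$ and $|\sigma|\le\frac12$. Then every minimizer of $\int_T(e(m)+\sigma B_3)$ in $H^1(T;S^2)$ is real analytic and satisfies $|\nabla m|+|\nabla^2m|\le C_0$.
\end{lem}

\begin{proof}
We follow Morrey's argument \cite{Mo}. The integrand lies between $\frac18|\nabla m|^2-C$ and $|\nabla m|^2+C$. Fix $x$, and put $I(r)=\int_{D(x,r)}|\nabla m|^2$ for $r\le2$.

For almost every $r$, let $H$ be the harmonic extension of $m|_{\partial D(x,r)}$ to the disc, with values in $\R^3$. Fourier expansion on the circle, together with $|m|=1$, gives
\[
\int|\nabla H|^2\le\min\bigl\{rI'(r),\ (2\pi rI'(r))^{1/2}\bigr\}.
\]
There is an $S^2$-valued map with the same trace whose Dirichlet integral is at most $C\int|\nabla H|^2$. This is the projection lemma of Hardt, Kinderlehrer and Lin \cite{HKL}. To obtain it, compose $(H-y)/|H-y|$ with the inverse of the diffeomorphism $n\mapsto(n-y)/|n-y|$ of $S^2$, and choose $|y|<\frac12$ by Fubini's theorem. This works because $|y|^{-2}$ is locally integrable on $\R^3$.

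Minimality now gives
\[
I(r)\le C\min\bigl\{rI'(r),\ (rI'(r))^{1/2}\bigr\}+Cr^2 .
\]
If $I(1)$ is large, the second alternative gives $(-1/I)'\ge1/C$ on $[1,2]$. Hence $I(1)\le C$. The first alternative then gives $I(r)\le Cr^{2\alpha}$ for an absolute $\alpha>0$. By the Dirichlet growth theorem, $m$ is H\"older continuous with absolute constants.

The integral of $B_3$ is unchanged by small variations. So $m$ is a weak solution of
\[
\Delta m=-|\nabla m|^2m+P_m\bigl(2\curl m-(Km_3+h)\bz\bigr),
\]
where $P_m$ is the projection onto $m^\perp$. Continuous weak solutions of such a system with quadratic growth are smooth \cite[Ch.~8]{LU}, and smooth solutions of an analytic elliptic system are analytic \cite[Ch.~6]{Mo}.

Suppose that there were no absolute bound on $|\nabla m|$. Take a sequence of minimizers with $\max|\nabla m|\to\infty$, and rescale each about a maximum point so that the maximum becomes $1$. The rescaled maps have bounded Laplacians, so a subsequence converges in $C^1_{\rm loc}(\R^2)$ to a nonconstant map. But the uniform H\"older bound forces the limit to be constant. Thus $|\nabla m|\le C$. The bound on $\nabla^2m$ follows from the interior $W^{2,4}$ and Schauder estimates.
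\end{proof}

\end{document}
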